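\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Id}{\mathbf{Id}}
\newcommand{\tr}{\mathbf{tr}}
\newcommand{\bas}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ct}{\mathbf{ct}}
\newcommand{\rad}{\mathbf{rad}}
\newcommand{\Ker}{\mathbf{Ker}}
\newcommand{\Img}{\mathbf{Im}}
\newcommand{\lcm}{\mathrm{lcm}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\bil}[2]{\langle #1,#2\rangle}

\newtheorem{theoremMain}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{algorithm}{Algorithm}

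\title{A Short Proof of the Strong Gram Classification of\\ Non-negative Unit Forms of Dynkin Type $\A_r$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A unit form has a unique upper triangular Gram matrix, and strong Gram congruence is the congruence of these matrices over $\Z$. Jim\'enez Gonz\'alez proved that, among connected non-negative unit forms of a given Dynkin type $\A_r$ and of any corank, the Coxeter polynomial is a complete invariant for this relation [Fundamenta Informaticae \textbf{191}(1):17--67, 2024].

We give a short, self-contained proof of this theorem and of the resulting classification. The bilinear form is split into an explicit summand, which depends only on a permutation, and a unimodular alternating summand. The argument is constructive and applies to all unimodular Gram matrices of such forms, triangular or not.
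\end{abstract}

\noindent\textbf{Keywords:} Integral quadratic form, Gram congruence, Dynkin type, Coxeter polynomial, unimodular bilinear form. 2020 MSC: 15A63, 15A21, 15B36.

\section*{Introduction}

Every integral quadratic form $q:\Z^n\to\Z$ can be written as $q(x)=x^{\tr}\check G_qx$ for exactly one upper triangular integer matrix $\check G_q=(q_{ij})$. It is a \textbf{unit form} if all $q_{ii}=1$, it is \textbf{non-negative} if it takes no negative value, and it is \textbf{connected} if the graph on $\{1,\ldots,n\}$ whose edges are the pairs $i<j$ with $q_{ij}\neq0$ is connected. We write $q\sim q'$ (\textbf{weak Gram congruence}) if $q'=qB$ for a $\Z$-invertible matrix $B$, and $q\approx q'$ (\textbf{strong Gram congruence}) if $\check G_{q'}=B^{\tr}\check G_qB$ for such a matrix.

We use the following conventions. Matrices have integer entries, $\bas_1,\bas_2,\ldots$ are the canonical vectors, $\one$ is their sum, and $(x)_v$ is the $v$-th entry of a vector $x$. Permutations are composed from right to left, and the matrix $P(\xi)$ is given by $P(\xi)\bas_v=\bas_{\xi(v)}$. The \textbf{cycle type} of a permutation of $\{1,\ldots,m\}$ is the partition $\pi=(\pi_1\geq\cdots\geq\pi_\ell)$ of $m$ formed by the sizes of its orbits.

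Barot and de la Pe\~na~\cite{BP} showed that a connected non-negative unit form $q$ satisfies $q\sim q_\Delta\oplus0$ for a unique simply laced Dynkin diagram $\Delta$, which is by definition the \textbf{Dynkin type} of $q$. Here $0$ is the zero form in $c\geq0$ variables, and $c$ is the \textbf{corank} of $q$, that is, the rank of the \textbf{radical} $\rad(q)=\Ker(\check G_q+\check G_q^{\tr})$. We need only the definition: Dynkin type $\A_r$ means
\[
q\sim q_{\A_r}\oplus 0,\qquad\text{where}\quad q_{\A_r}(x)=\sum_{i=1}^rx_i^2-\sum_{i=1}^{r-1}x_ix_{i+1}.
\]

The \textbf{Coxeter matrix} of a unit form $q$ is $\Phi_q=-\check G_q^{\tr}\check G_q^{-1}$, and its characteristic polynomial $\varphi_q$ is the \textbf{Coxeter polynomial}. The following problem goes back to Simson~\cite{Sim}; see~\cite{J3} for its history and its origin in representation theory.

\medskip
\noindent\textbf{Problem.} Decide whether the weak class and the Coxeter polynomial of a connected non-negative unit form determine its strong class. List the strong classes, and construct the congruences.

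\medskip
For Dynkin type $\A_r$ this was solved by Jim\'enez Gonz\'alez in three papers. He treated coranks zero and one in~\cite{J1}. In~\cite{J2} he found all Coxeter polynomials and realized them by the \emph{standard extensions} of $q_{\A_r}$ (Definition~\ref{D:stan} below). In~\cite{J3} he proved the following three theorems, of which we give new proofs.

\begin{theoremMain}\label{T1}
For $r\geq1$, each strong Gram class of connected non-negative unit forms of Dynkin type $\A_r$ contains exactly one standard extension of $q_{\A_r}$.
\end{theoremMain}

\begin{theoremMain}\label{T2}
For connected non-negative unit forms $q\sim\wt q$ of Dynkin type $\A_r$, $r\geq1$, the conditions $q\approx\wt q$ and $\varphi_q=\varphi_{\wt q}$ are equivalent.
\end{theoremMain}

The third theorem involves some further invariants. The \textbf{Coxeter number} of $q$ is the order of $\Phi_q$, and the \textbf{reduced Coxeter number} is the least $k>0$ for which $\Phi_q^k-\Id$ is nilpotent. The \textbf{reduced corank} is the nullity of the bilinear form $x^{\tr}\check G_qy$ restricted to $\rad(q)$.

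\begin{theoremMain}\label{T3}
Let $0\leq c<n$ and $m=n-c+1$. The strong Gram classes of connected non-negative unit forms $q$ in $n$ variables of Dynkin type $\A_{n-c}$ are in bijection, by a map $q\mapsto\ct(q)$, with the partitions $(\pi_1,\ldots,\pi_\ell)$ of $m$ for which $c-(\ell-1)$ is even and non-negative. For $\ct(q)=(\pi_1,\ldots,\pi_\ell)$ we have:
\begin{itemize}
\itemsep=0pt
\item[i)] $\varphi_q(\lambda)=(\lambda-1)^{c-1}\prod_{t=1}^\ell(\lambda^{\pi_t}-1)$;
\item[ii)] the Coxeter number is $\pi_1$ for $\ell=1$, and is infinite for $\ell>1$;
\item[iii)] the reduced Coxeter number is $\lcm(\pi_1,\ldots,\pi_\ell)$;
\item[iv)] the eigenvalue $1$ of $\Phi_q$ has geometric multiplicity $c$;
\item[v)] its algebraic multiplicity is $c+\ell-1$, and the reduced corank is $\ell-1$.
\end{itemize}
\end{theoremMain}

The proof in~\cite{J3} is the only one we know of in the literature. It realizes $q$ by a quiver, and uses walks in this quiver to build a possibly singular matrix that compares $q$ with a standard extension. This matrix is then corrected twice. An additive correction makes it $\Z$-invertible. A multiplicative one, found by solving a quadratic matrix equation in a monoid of pseudo-endomorphisms, makes it a strong congruence.

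We work instead with one form at a time. Let $\xi$ be the permutation attached to $q$ in~\cite{J2}, which is obtained here by a three-line computation (Lemma~\ref{L:perm}). We construct a basis of $\Z^n$ whose Gram matrix depends only on $\xi$ and $n$, in three steps.
\begin{itemize}
\itemsep=0pt
\item[] \textit{Step 1.} Write $q(x)=\frac12\|Ix\|^2$, and take the vectors that represent the coordinates of $Ix$ with respect to the bilinear form.
\item[] \textit{Step 2.} Add one vector for each orbit of $\xi$ except the last.
\item[] \textit{Step 3.} Show that these vectors span an orthogonal direct summand with alternating complement, and add a symplectic basis of the complement.
\end{itemize}
No quiver realization, walks or corrections are needed, and no result of~\cite{J1,J2,J3} is used in the proofs.

Several of our objects do come from those papers. The matrix $\Lambda$ and Lemmas~\ref{L:perm} and~\ref{L:stan} are, for quivers, due to~\cite{J2,J3}. In the quiver setting, the vectors $a_v$ and $z_t$ below are the incidence vectors of structural walks and the basis of the reduced radical used in~\cite{J3}, and the $y_t$ play the role of the connecting walks there. The pairing of the $a_v$ is an integral analogue of the form that Wall attaches to an isometry~\cite{Wall}. What is new here is the splitting, Proposition~\ref{P:basis}. Section~\ref{S1} sets the framework, Section~\ref{S2} proves the splitting, and Section~\ref{S3} deduces the theorems.

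\section{A linear realization}\label{S1}

In this section we attach a permutation to each form of Dynkin type $\A_r$, and compute it for the standard extensions.

\subsection{Pairs and their Coxeter-Laplacians}

For $m\geq2$ let $V_m=\{x\in\Z^m\mid\one^{\tr}x=0\}$. The vectors $\bas_v-\bas_{v+1}$, $1\leq v<m$, are a basis of $V_m$, and in this basis $\frac12\|x\|^2$ is the form $q_{\A_{m-1}}$.

\begin{definition}\label{D:pair}
A \textbf{pair} $(G,I)$ of size $(m,n)$ consists of a $\Z$-invertible $n\times n$ matrix $G$ and an $m\times n$ matrix $I$ such that
\[
G+G^{\tr}=I^{\tr}I\qquad\text{and}\qquad\Img(I)=V_m.
\]
Its \textbf{Coxeter polynomial} $\varphi$ is the characteristic polynomial of $\Phi=-G^{\tr}G^{-1}$, and its \textbf{Coxeter-Laplacian} is $\Lambda=\Id_m-IG^{-1}I^{\tr}$.
\end{definition}

\begin{remark}\label{R:pair}
Let $G$ be $\Z$-invertible, and suppose that $x^{\tr}Gx=(q_{\A_{m-1}}\oplus0)(Tx)$ for a $\Z$-invertible matrix $T$. Then
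\[
I=[\bas_1-\bas_2,\ldots,\bas_{m-1}-\bas_m,0,\ldots,0]\,T
\]
has image $V_m$ and satisfies $x^{\tr}Gx=\frac12\|Ix\|^2$, so $(G,I)$ is a pair. In particular, every connected non-negative unit form $q$ of Dynkin type $\A_{m-1}$ gives a pair $(\check G_q,I)$.
\end{remark}

\begin{lemma}\label{L:perm}
Let $(G,I)$ be a pair of size $(m,n)$.
\begin{itemize}
\itemsep=0pt
\item[a)] We have $\Lambda=P(\xi)$ for a permutation $\xi$ of $\{1,\ldots,m\}$.
\item[b)] If $\xi$ has cycle type $\pi=(\pi_1,\ldots,\pi_\ell)$, then $\varphi(\lambda)=(\lambda-1)^{n-m}\prod_{t=1}^\ell(\lambda^{\pi_t}-1)$. For a fixed size, $\varphi$ and $\pi$ determine each other.
\end{itemize}
\end{lemma}
\begin{proof}
The matrix $X=IG^{-1}I^{\tr}$ satisfies
\[
X^{\tr}X=IG^{-\tr}(G+G^{\tr})G^{-1}I^{\tr}=X^{\tr}+X.
\]
So $\Lambda=\Id-X$ is an orthogonal integer matrix, that is, a signed permutation matrix. Since $I^{\tr}\one=0$ we have $\Lambda\one=\one$, and all signs are positive. This shows $(a)$.

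The matrices $\Id_n-\Phi=I^{\tr}(IG^{-1})$ and $\Id_m-\Lambda=(IG^{-1})I^{\tr}$ are products of the same two factors in opposite orders. Hence they have the same non-zero eigenvalues, with multiplicities, which gives the formula in $(b)$. To recover $\pi$ from $\prod_t(\lambda^{\pi_t}-1)$, note that $\pi_1$ is the largest multiplicative order of a root, divide by $\lambda^{\pi_1}-1$, and repeat.
\end{proof}

We call $\xi$ the \textbf{permutation} and $\pi$ the \textbf{cycle type} of the pair. By $(b)$, the cycle type of a pair $(\check G_q,I)$ as in Remark~\ref{R:pair} does not depend on $I$. We denote it by $\ct(q)$.

\subsection{Standard extensions}

The following is \cite[Definition~5.2]{J2} in matrix form.

\begin{definition}\label{D:stan}
Let $\pi=(\pi_1,\ldots,\pi_\ell)$ be a partition of $m\geq2$, let $d\geq0$, and put $v_t=m-(\pi_1+\cdots+\pi_t)$ for $0\leq t\leq\ell$. Let $I_{\pi,d}$ be the matrix whose $m+\ell-2+2d$ columns are, in order,
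\[
\bas_v-\bas_{v+1}\ \ (1\leq v<m),\qquad
\bas_{v_{t-1}}-\bas_{v_t}\ \ (1\leq t<\ell),\qquad
\underbrace{-\beta,\beta,\ldots,-\beta,\beta}_{2d},
\]
where $\beta$ is column number $m+\ell-2$. The forms $q_{\pi,d}(x)=\frac12\|I_{\pi,d}\,x\|^2$ are the \textbf{standard extensions} of $q_{\A_{m-1}}$.
\end{definition}

\begin{lemma}\label{L:stan}
The form $q_{\pi,d}$ is a connected non-negative unit form of Dynkin type $\A_{m-1}$, and $\ct(q_{\pi,d})=\pi$.
\end{lemma}
\begin{proof}
Write $q=q_{\pi,d}$, $G=\check G_q$ and $I=I_{\pi,d}=[\alpha_1,\ldots,\alpha_n]$. As $\|\alpha_i\|^2=2$, the non-negative form $q$ is a unit form. The first $m-1$ columns are the basis of $V_m$ fixed above, so $(G,I)$ is a pair, and clearing the other columns by column operations gives $q\sim q_{\A_{m-1}}\oplus0$. The first $m-1$ variables form a path, and no column is orthogonal to all of $\alpha_1,\ldots,\alpha_{m-1}$, so $q$ is connected.

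We find $\Lambda$ by a classical computation with reflections (cf.~\cite{How}). Given $p\in\Z^m$, put $x=G^{-1}I^{\tr}p$ and $p_i=p-\sum_{j>i}x_j\alpha_j$, so that $p_n=p$ and $p_0=\Lambda p$. Since $G$ is upper unitriangular with entries $\alpha_i^{\tr}\alpha_j$ for $i<j$, row $i$ of $Gx=I^{\tr}p$ reads $x_i=\alpha_i^{\tr}p_i$. Thus $p_{i-1}=S_ip_i$ for $S_i=\Id-\alpha_i\alpha_i^{\tr}$, and $\Lambda=S_1\cdots S_n$.

If $\alpha_i=\bas_a-\bas_b$, then $S_i$ is the matrix of the transposition $(a,b)$. The first $m-1$ transpositions multiply to the cycle $(1,\ldots,m)$ and the last $2d$ cancel. Using $(1,\ldots,a)(a,b)=(b+1,\ldots,a)(1,\ldots,b)$ for $1\leq b<a$, we get
\[
\xi=(1,\ldots,v_0)(v_0,v_1)\cdots(v_{\ell-2},v_{\ell-1})=\prod_{t=1}^\ell(v_t+1,\ldots,v_{t-1}),
\]
which has cycle type $\pi$.
\end{proof}

\section{An orthogonal splitting}\label{S2}

In this section we show that a pair is determined, up to a change of basis, by its size and its permutation. For a pair $(G,I)$ write $\bil xy=x^{\tr}Gy$, so that
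\begin{equation}\label{E:sym}
\bil xy+\bil yx=(Ix)^{\tr}(Iy).
\end{equation}

\subsection{Alternating forms}

We recall a textbook fact, with its proof (cf.~\cite[Theorem~IV.1]{New}). A bilinear form is \textbf{unimodular} if its Gram matrix has determinant $\pm1$. Let $W_d$ be the block diagonal matrix with $d$ blocks $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$.

\begin{lemma}\label{L:alt}
A unimodular alternating form on a free abelian group $N$ of finite rank has Gram matrix $W_d$ in some basis, for some $d\geq0$.
\end{lemma}
\begin{proof}
If $N\neq0$, let $w$ be a member of a basis. By unimodularity there is $w'$ with $\bil w{w'}=1$. The map $x\mapsto x-\bil x{w'}w+\bil xw w'$ projects $N$ onto the subgroup $N'$ orthogonal to $w$ and $w'$, with kernel $\Z w\oplus\Z w'$. So $N=\Z w\oplus\Z w'\oplus N'$, the form on $N'$ is unimodular, and we conclude by induction.
\end{proof}

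\subsection{A normal basis}

\begin{proposition}\label{P:basis}
Let $(G,I)$ be a pair of size $(m,n)$ with permutation $\xi$. Let $C_1,\ldots,C_\ell$ be the orbits of $\xi$, with least elements $u_1<\cdots<u_\ell$. Then $n=m+\ell-2+2d$ for an integer $d\geq0$, and $\Z^n$ has a basis
\[
a_1,\ldots,a_{m-1},\quad y_1,\ldots,y_{\ell-1},\quad w_1,\ldots,w_{2d}
\]
with the following properties.
\begin{itemize}
\itemsep=0pt
\item[a)] $Ia_v=\bas_v-\bas_{\xi(v)}$, and for all $x\in\Z^n$ we have $\bil x{a_v}=(Ix)_v$ and $\bil{a_v}x=-(Ix)_{\xi(v)}$.
\item[b)] $Iy_t=\bas_{u_t}-\bas_{u_\ell}$, and $\bil{y_s}{y_t}$ is $1$ for $s\leq t$ and $0$ for $s>t$.
\item[c)] $Iw_j=0$ and $\bil{y_t}{w_j}=\bil{w_j}{y_t}=0$, and the $w_j$ have Gram matrix $W_d$.
\end{itemize}
In particular, if $U$ is the matrix with these columns, then $IU$ and $U^{\tr}GU$ depend only on $\xi$ and $n$.
\end{proposition}
\begin{proof}
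Throughout, $s$ and $t$ range over $\{1,\ldots,\ell-1\}$, which may be empty.

\medskip
\noindent\textbf{Step 1.} Put $a_v=G^{-1}I^{\tr}\bas_v$ for $1\leq v\leq m$. Then $Ia_v=(\Id-\Lambda)\bas_v$ and $\bil x{a_v}=x^{\tr}I^{\tr}\bas_v$. These are the first two identities in $(a)$, and the third follows from them by~(\ref{E:sym}). Note that $a_1+\cdots+a_m=G^{-1}I^{\tr}\one=0$.

\medskip
\noindent\textbf{Step 2.} Put $z_t=\sum_{v\in C_t}a_v$. By Step~1,
\begin{equation}\label{E:dual}
Iz_t=0,\qquad\text{and}\qquad\bil y{z_t}=\delta_{st}\quad\text{whenever } Iy=\bas_{u_s}-\bas_{u_\ell}.
\end{equation}
Define $y_{\ell-1},\ldots,y_1$ in this order. Given the $y_s$ with $s>t$, use $\Img(I)=V_m$ to choose $y$ with $Iy=\bas_{u_t}-\bas_{u_\ell}$, and put
\begin{equation}\label{E:y}
y_t=y-\sum_{s>t}\bil{y_s}y\,z_s.
\end{equation}
By~(\ref{E:dual}), $Iy_t=Iy$ and $\bil{y_s}{y_t}=0$ for $s>t$. The other values in $(b)$ follow from~(\ref{E:sym}).

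\medskip
\noindent\textbf{Step 3.} Let $M$ be generated by $a_1,\ldots,a_{m-1},y_1,\ldots,y_{\ell-1}$. It also contains $a_m$ and the $z_t$. By $(a)$ and $(b)$, all $\bas_v$ are congruent modulo $IM$, so $IM=V_m$, which has rank $m-1$. By~(\ref{E:dual}), the $z_t$ are $\ell-1$ independent vectors of $M\cap\Ker(I)$. Hence $M$ has rank at least $m+\ell-2$, and its $m+\ell-2$ generators are a basis. Now take
\[
N=\{x\in\Ker(I)\mid\bil{y_t}x=0\text{ for all }t\}.
\]
Then $\bil MN=0$ by $(a)$, and so $\bil NM=0$ by~(\ref{E:sym}). Since $IM=\Img(I)$ we have $\Z^n=M+\Ker(I)$, and by~(\ref{E:dual}),
\begin{equation}\label{E:ker}
x-\sum_t\bil{y_t}x\,z_t\in N\qquad\text{for every }x\in\Ker(I).
\end{equation}
Therefore $\Z^n=M+N$. A vector of $M\cap N$ is then orthogonal to all of $\Z^n$, and is zero because $G$ is invertible. So $\Z^n=M\oplus N$, and the Gram matrix is block diagonal for this decomposition. Since $\det(G)=\pm1$, the form on $N$ is unimodular, and it is alternating by~(\ref{E:sym}). Lemma~\ref{L:alt} gives a basis $w_1,\ldots,w_{2d}$ of $N$ that satisfies $(c)$.

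\medskip
For the last claim, $(a)$--$(c)$ give the image under $I$ of each basis vector in terms of $\xi$. Then $(a)$ gives all pairings of basis vectors that involve some $a_v$, and $(b)$ and $(c)$ give the rest.
\end{proof}

\section{Main proofs, remarks and an algorithm}\label{S3}

We now compare the normal bases of two pairs, deduce the theorems of the introduction, and describe how to compute the congruences.

\subsection{Main results}

For pairs that come from quivers, part $(a)$ below is contained in \cite[Theorem~4.1]{J3}.

\begin{theorem}\label{T:pairs}
Let $(G,I)$ and $(\wt G,\wt I)$ be pairs of the same size.
\begin{itemize}
\itemsep=0pt
\item[a)] They have the same permutation if and only if $\wt G=B^{\tr}GB$ and $\wt I=IB$ for a $\Z$-invertible matrix $B$.
\item[b)] They have the same cycle type, or equivalently the same Coxeter polynomial, if and only if $\wt G=B^{\tr}GB$ for a $\Z$-invertible matrix $B$.
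\end{itemize}
\end{theorem}
\begin{proof}
If the permutations agree, Proposition~\ref{P:basis} gives $\Z$-invertible matrices $U$ and $\wt U$ with $IU=\wt I\wt U$ and $U^{\tr}GU=\wt U^{\tr}\wt G\wt U$. Take $B=U\wt U^{-1}$. Conversely, any $B$ as in $(a)$ gives $\wt I\wt G^{-1}\wt I^{\tr}=IG^{-1}I^{\tr}$.

The first two conditions in $(b)$ are equivalent by Lemma~\ref{L:perm}$(b)$. If they hold, then $\wt\xi=\rho\xi\rho^{-1}$ for some permutation $\rho$. The pair $(G,P(\rho)I)$ has Coxeter-Laplacian $P(\rho)\Lambda P(\rho)^{\tr}=P(\wt\xi)$, so $(a)$ provides $B$. Conversely, $\wt G=B^{\tr}GB$ gives $\wt\Phi=B^{\tr}\Phi B^{-\tr}$, so the Coxeter polynomials agree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Let $q$ have $n$ variables and Dynkin type $\A_r$, and put $m=r+1$ and $\pi=\ct(q)$. By Theorem~\ref{T:pairs}$(b)$ and Lemma~\ref{L:stan}, a standard extension $q_{\pi',d}$ of $q_{\A_r}$ is strongly Gram congruent to $q$ exactly when $\pi'=\pi$ and $m+\ell-2+2d=n$. By Proposition~\ref{P:basis} this equation has an integer solution $d\geq0$, which is clearly unique.
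\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
By Remark~\ref{R:pair}, $q$ and $\wt q$ give pairs of the same size. Apply Theorem~\ref{T:pairs}$(b)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
By Theorem~\ref{T:pairs}$(b)$, the map $\ct$ is well defined and injective on strong classes. The equation $n=m+\ell-2+2d$ says that $c-(\ell-1)=2d$. So the image of $\ct$ lies in the stated set by Proposition~\ref{P:basis}, and fills it by Lemma~\ref{L:stan}.

Claim $(i)$ is Lemma~\ref{L:perm}$(b)$. It implies $(iii)$, since $\Phi_q^k-\Id$ is nilpotent exactly when all roots of $\varphi_q$ are $k$-th roots of unity. Claim $(iv)$ holds because $\Id-\Phi_q=(\check G_q+\check G_q^{\tr})\check G_q^{-1}$ has rank $n-c$.

The algebraic multiplicity in $(v)$ is read from $(i)$. By~(\ref{E:ker}) and $M\cap N=0$, the vectors $z_t$ and $w_j$ are a basis of $\Ker(I)=\rad(q)$. By Step~1 of the proof of Proposition~\ref{P:basis}, the $z_t$ are orthogonal to $\Ker(I)$ on both sides. So the form restricted to the radical has Gram matrix
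\begin{equation}\label{E:rad}
0_{\ell-1}\oplus W_d,
\end{equation}
whose nullity is $\ell-1$.

It remains to show $(ii)$. If $\ell>1$, then $\Phi_q$ is not diagonalizable by $(iv)$ and $(v)$, so it has infinite order. If $\ell=1$, the two multiplicities of $1$ agree, and the other eigenvalues are the $m$-th roots of unity different from $1$, each of them simple. Then $\Phi_q$ is diagonalizable over $\mathbb{C}$ and has order $m=\pi_1$.
\end{proof}

\subsection{Further remarks}

Triangularity was used only to compute the cycle type of the standard extensions, so the argument gives slightly more. A bilinear form is called \textbf{pure} in~\cite{J3} if the image of its Gram matrix is a direct summand. It is suggested in \cite[\S4.2]{J3} that purity on the radical should persist for other unimodular Gram matrices. Part $(b)$ below confirms this in type $\A_r$.

\begin{corollary}
Let $G$ be any $\Z$-invertible matrix whose quadratic form $x^{\tr}Gx$ is weakly Gram congruent to $q_{\A_r}\oplus0$, with $r\geq1$.
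\begin{itemize}
\itemsep=0pt
\item[a)] $G$ is congruent over $\Z$ to $\check G_q$ for exactly one standard extension $q$ of $q_{\A_r}$.
\item[b)] The restriction of $x^{\tr}Gy$ to $\Ker(G+G^{\tr})$ is pure.
\item[c)] $G$ is congruent over $\Z$ to $G^{\tr}$.
\end{itemize}
\end{corollary}
\begin{proof}
Remark~\ref{R:pair} gives a pair $(G,I)$. The proofs of Theorem~\ref{T1} and of~(\ref{E:rad}) apply to any pair, and give $(a)$ and $(b)$. The pair $(G^{\tr},I)$ has Coxeter-Laplacian $\Lambda^{\tr}=P(\xi^{-1})$, so $(c)$ follows from Theorem~\ref{T:pairs}$(b)$.
\end{proof}

\begin{remark}
The factorization $\Lambda=S_1\cdots S_n$ relates the problem to a theorem of Kluitmann~\cite{Klu}, which goes back to Clebsch and Hurwitz: the $n$-tuples of transpositions that generate the symmetric group and have a given product form a single orbit under the braid group. Theorem~\ref{T:pairs}$(a)$ may be seen as a linear counterpart of that theorem. Its proof uses neither that theorem nor any reduction by braid moves.
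\end{remark}

\subsection{Computing a congruence}

The proof is effective, which settles the constructive part of the Problem in type $\A_r$. A matrix $I$ for a unit form can be taken from Remark~\ref{R:pair}. One may also use the incidence matrix of the quiver computed in \cite[Algorithm~1]{J2}.

\begin{algorithm} Congruence between two pairs.\par\smallskip
\textbf{Input:} Pairs $(G,I)$ and $(\wt G,\wt I)$ with the same size and the same Coxeter polynomial.

\textbf{Output:} A $\Z$-invertible matrix $B$ with $\wt G=B^{\tr}GB$.
\end{algorithm}

\underline{Step 1.} Compute both Coxeter-Laplacians, and permute the rows of $I$ so that they agree.

\underline{Step 2.} Take the columns $a_v$ of $G^{-1}I^{\tr}$, and compute the $y_t$ by~(\ref{E:y}).

\underline{Step 3.} Find a basis of the integer solutions of $Ix=0$ and $y_t^{\tr}Gx=0$ for all $t$. Transform it into $w_1,\ldots,w_{2d}$ as in Lemma~\ref{L:alt}, and form the matrix $U$ of Proposition~\ref{P:basis}.

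\underline{Step 4.} Compute $\wt U$ in the same way, and return $B=U\wt U^{-1}$.

\begin{example}
One of the running examples of~\cite{J3} is the pair
\[
G=\begin{pmatrix}1&-1&2&-1\\0&1&-1&-1\\0&0&1&-1\\0&0&0&1\end{pmatrix},\qquad
I=\begin{pmatrix}-1&0&-1&1\\0&1&0&-1\\1&-1&1&0\end{pmatrix}.
\]
Here $\Lambda=\Id_3$, so $\pi=(1,1,1)$ and $d=0$. Normal bases $[a_1,a_2,y_1,y_2]$ for this pair and for the pair $(\wt G,I_{\pi,0})$ of $q_{\pi,0}$ are
\[
U=\begin{pmatrix}1&0&-1&0\\1&-1&0&1\\0&-1&0&0\\1&-1&0&0\end{pmatrix},\qquad
\wt U=\begin{pmatrix}-1&1&0&0\\-1&0&1&1\\-1&0&0&0\\-1&1&-1&0\end{pmatrix}.
\]
They give
\[
B=U\wt U^{-1}=\begin{pmatrix}-1&0&-1&1\\-2&1&-1&1\\-1&0&1&0\\-1&0&0&0\end{pmatrix},\qquad
B^{\tr}GB=\begin{pmatrix}1&-1&1&-2\\0&1&-2&1\\0&0&1&-1\\0&0&0&1\end{pmatrix}=\wt G.
\]
\end{example}

\end{document}
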